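# A short proof of the Finster–Smoller energy bound for scalar waves on Kerr

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finster and Smoller proved that, for a scalar wave with fixed azimuthal number on a non-extreme Kerr black hole, the energy outside any neighbourhood of the horizon is bounded uniformly in time. We give a short, self-contained proof. On a suitable foliation, the negative part of the conserved energy is confined to a bounded range of radial Mellin frequencies. An explicit Abel inversion recovers these frequencies from the physical-space Whiting transform, which has a positive energy. The proof uses no separation of variables, mode stability theorem or decay estimate.

## 1. Introduction

### 1.1 The theorem

Fix $|a|<M$ and put
$$r_\pm=M\pm\sqrt{M^2-a^2},\qquad \Delta=r^2-2Mr+a^2=(r-r_+)(r-r_-).$$
In Boyer–Lindquist coordinates on the exterior $r>r_+$, the wave equation $\Box\Phi=0$ reads $P\Phi=0$, where
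$$
P=\partial_r\Delta\partial_r-\frac1\Delta\big((r^2+a^2)\partial_t+a\partial_\varphi\big)^2+a^2\sin^2\vartheta\,\partial_t^2+2a\,\partial_t\partial_\varphi+\Delta_{S^2}. \tag{1}
$$
We write $\nabla$, $\Delta_{S^2}$ and $d\omega$ for the gradient, Laplacian and area element of the unit sphere. A function $\Phi$ is a *$k$-mode* if $\partial_\varphi\Phi=-ik\Phi$. The energy density of a $k$-mode is
$$
\mathcal E=\mathcal E_+-\frac{a^2k^2}{\Delta}|\Phi|^2,
$$
where
$$
\mathcal E_+=\Big(\frac{(r^2+a^2)^2}{\Delta}-a^2\sin^2\vartheta\Big)|\partial_t\Phi|^2+\Delta|\partial_r\Phi|^2+|\nabla\Phi|^2\ \ge 0 .
$$
The total energy $\int\mathcal E\,dr\,d\omega$ is conserved, but $\mathcal E$ can be negative in the ergoregion.

**Theorem.** *Let $k\in\mathbb Z$, and let $\Phi$ solve $P\Phi=0$ with Cauchy data at $t=0$ that are $k$-modes in $C_0^\infty((r_+,\infty)\times S^2)$. Then for every $R>r_+$,*
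$$
\sup_{t\in\mathbb R}\ \int_{[R,\infty)\times S^2}\mathcal E_+\,dr\,d\omega<\infty .
$$

Since $\mathcal E\le\mathcal E_+$, this gives the main theorem of Finster and Smoller [FS, Theorem 1.1], for all $|a|<M$ and all $k$.

### 1.2 Previous work

The proof in [FS] starts from the integral representation and local decay theorem of Finster, Kamran, Smoller and Yau [FKSY1, FKSY2], which rely on Whiting's mode stability theorem [W]. It adds a functional calculus for the separated modes, an energy splitting, and global estimates for the radial ODE.

For $|a|\ll M$, energy bounds without restriction to a $k$-mode were proved in [DR, TT, AB]. The definitive result for $|a|<M$ is due to Dafermos, Rodnianski and Shlapentokh-Rothman [DRS]. It bounds the non-degenerate energy of any solution by a constant times its initial value, and so is stronger than the theorem above. Its proof goes through integrated local energy decay. It uses Carter's separation, frequency-dependent multipliers, the red-shift, a continuity argument in $a$, and quantitative mode stability on the real axis [SR].

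Several parts of this theory have recently been reworked.

- Shlapentokh-Rothman and Tohaneanu [ST] prove boundedness at high trapped frequencies without integrated decay. They still use the earlier estimates at other frequencies.
- Petersen and Vasy [PV] give a simpler proof of real mode stability by identifying Whiting's transform with a Fourier transform in $r$.
- He and Klainerman [HK2] realise Whiting's transform in physical space, as an integral over lines in the plane of retarded time and radius. It maps waves on Kerr to waves on a second spacetime, one branch of which has no ergoregion. By asymptotic Fourier analysis at the ends of that spacetime they estimate the horizon flux of the original wave. This estimate is an input to their Morawetz–energy estimates [HK1].

### 1.3 What is new

We use the transform of He and Klainerman, restricted to the branch without ergoregion. The transform and the positivity of its energy are due to [W, HK2]. We reprove what we need in Lemmas 2 and 3.

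Our contribution is a direct passage from this positive energy to the energy on Kerr. It rests on two observations, which to our knowledge are new.

1. On the slices introduced in Section 2, the conserved energy is coercive except on a bounded interval of Mellin frequencies in $r-r_+$ (Lemma 1).
2. At each Mellin frequency, the transform is a fractional integral in time. It therefore has an explicit inverse, which involves only the past and only the branch without ergoregion (Lemma 5).

This removes the decay theory on which the earlier proofs for $|a|<M$ depend. We need no spheroidal harmonics, ODE asymptotics, horizon flux estimate, Morawetz estimate, red-shift or continuity argument. We never take a Fourier transform in time, so we also need no a priori growth bound.

Apart from Plancherel's theorem and Euler's beta integral, the only input is the standard solvability of the Cauchy problem: $\Phi$ is a smooth $k$-mode, and its support in each slab $|t|\le T$ is a compact subset of the exterior.

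### Conventions

If $k=0$, then $\mathcal E_+=\mathcal E$ and the theorem follows from conservation of energy. We therefore assume $k\ne0$. Every $k$-mode $f$ then satisfies
$$
|f|^2\le k^2|f|^2\le|\nabla f|^2. \tag{2}
$$
The symmetry $(t,\varphi)\mapsto(-t,-\varphi)$ replaces $k$ by $-k$, so it suffices to consider $t\ge0$.

Constants $C$ may depend on $M,a,k,R$ and $\Phi$, but never on time. We suppress the angular variables. The norm $\|\cdot\|$ and the product $\langle\cdot,\cdot\rangle$ are those of $L^2$ in all variables other than time, for Lebesgue measure times $d\omega$.

Products of operators denote compositions, and $\{b,\partial\}=b\,\partial+\partial\, b$. For a real function $b$,
$$
\operatorname{Re}\big(\bar f\,\{b,\partial\}f\big)=\partial\big(b|f|^2\big). \tag{3}
$$

## 2. The energy on Kerr

### 2.1 Coordinates

Put $\delta=r_+-r_->0$ and
$$
y=r-r_+,\qquad \tau=t+h(y),\qquad \phi=\varphi-\int\frac a\Delta\,dr,\qquad\text{where}\quad h'=2-\frac{r^2+a^2}{\Delta}.
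$$
We have $h'\sim-2Mr_+/(\delta y)$ as $y\to0$, and $h'\to1$ as $y\to\infty$. Hence $h\to+\infty$ at both ends of $(0,\infty)$. We normalise $h$ by $\min h=0$.

In the new coordinates let $D=\partial_y+2\partial_\tau$ and $K=(r^2+a^2)\partial_\tau+a\partial_\phi$. The Boyer–Lindquist derivative $\partial_r$ equals $D-K/\Delta$. So the first two terms of (1) become $D\Delta D-DK-KD$. Expanding, and using $r^2+a^2=\Delta+2Mr$ and $\partial_\phi=-ik$, we obtain on $k$-modes
$$
P=\partial_y\Delta\partial_y+\{b,\partial_y\}\partial_\tau-c\,\partial_\tau^2+2iak(\partial_y+\partial_\tau)+\Delta_{S^2}, \tag{4}
$$
where
$$
\begin{aligned}
\Delta&=y^2+\delta y,\\
b&=\Delta-2Mr=y^2-2r_-y-2Mr_+,\\
c&=8M(y+r_+)-a^2\sin^2\vartheta\ \ge 7M^2 .
\end{aligned} \tag{5}
$$

Call a smooth $k$-mode on $\mathbb R_\tau\times(0,\infty)_y\times S^2$ *admissible* if it vanishes for $\tau\le0$ and its support meets each set $\{\tau\le T\}$ in a compact set. Choose a smooth $\chi(t)$ with $\chi=0$ for $t\le0$ and $\chi=1$ for $t\ge1$. Set
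$$
\psi=\chi(t)\Phi,\qquad F=P\psi .
$$
Then $\psi$ is supported in $\{\tau\ge h(y)\}$, so it is admissible. The source $F$ is supported in $\operatorname{supp}\Phi\cap\{0\le t\le1\}$, which is compact. Fix $A\ge1$ such that
$$
\operatorname{supp}F\subset\{0\le\tau\le A,\ \ 1/A\le y\le A\}.
$$

### 2.2 The negative part of the energy

Multiplying (4) by $\bar\psi_\tau$ and using (3) gives the energy identity
$$
2\operatorname{Re}(\bar\psi_\tau F)=-\partial_\tau q+\partial_y j+2\operatorname{div}_{S^2}\operatorname{Re}(\bar\psi_\tau\nabla\psi), \tag{6}
$$
where
$$
\begin{aligned}
e&=\Delta|\psi_y|^2+c|\psi_\tau|^2+|\nabla\psi|^2,\\
q&=e+2ak\operatorname{Im}(\bar\psi\psi_y),\\
j&=2\Delta\operatorname{Re}(\bar\psi_\tau\psi_y)+2b|\psi_\tau|^2+2ak\operatorname{Im}(\bar\psi\psi_\tau).
\end{aligned}
$$
Our main task is to bound the positive energy
$$
E(\tau)=\int_{(0,\infty)\times S^2}e\,dy\,d\omega .
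$$
Introduce the Mellin transform
$$
\Psi(\tau,\nu)=\int_0^\infty y^{-i\nu}\,\psi(\tau,y)\,\frac{dy}{y},\qquad\nu\in\mathbb R .
$$

**Lemma 1.** *With $N=4|ak|/\delta$, we have for all $\tau$*
$$
E(\tau)\le C+C\int_{[-N,N]\times S^2}|\Psi(\tau,\nu)|^2\,d\nu\,d\omega .
$$

*Proof.* Let $Q(\tau)=\int q\,dy\,d\omega$. This function is continuous, vanishes for $\tau\le0$, and is constant for $\tau\ge A$ by (6). So it is bounded.

Plancherel's theorem in the variable $\log y$ gives
$$
\int_0^\infty y|\psi_y|^2dy=\frac1{2\pi}\int_{\mathbb R}\nu^2|\Psi|^2d\nu,\qquad
\operatorname{Im}\int_0^\infty\bar\psi\psi_y\,dy=\frac1{2\pi}\int_{\mathbb R}\nu|\Psi|^2d\nu .
$$
Since $e\ge\delta y|\psi_y|^2$, it follows that
$$
Q\ \ge\ \frac12E+\frac1{2\pi}\int_{\mathbb R\times S^2}\Big(\frac\delta2\nu^2+2ak\nu\Big)|\Psi|^2\,d\nu\,d\omega .
$$
The bracket is non-negative for $|\nu|\ge N$, and is at least $-2a^2k^2/\delta$ everywhere. ∎

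## 3. The transformed wave

For admissible $f$ and $s\ge0$, define
$$
\mathcal Rf(\tau,s)=\int_0^\infty f(\tau-sy,\,y)\,dy .
$$
Up to a change of the time coordinate, this is the transform of [HK2] on their branch $X=-2-s\le-2$.

For $\tau\le T$, the integrand vanishes unless $y$ lies in a fixed compact subset of $(0,\infty)$ and $sy\le T$. We may therefore differentiate under the integral and integrate by parts without boundary terms. It also follows that $\mathcal Rf$ is admissible on $\mathbb R_\tau\times[0,\infty)_s\times S^2$. That is, it is a $k$-mode, smooth up to $s=0$, which vanishes for $\tau\le0$ and has bounded support in each $\{\tau\le T\}$. It need not vanish at $s=0$.

**Lemma 2.** *On admissible functions, $\mathcal RP=\widetilde P\mathcal R$, where*
$$
\widetilde P=\partial_s\,s(s+2)\,\partial_s+\{\tilde b,\partial_s\}\partial_\tau-\tilde c\,\partial_\tau^2+2iak(s+1)\partial_\tau+\Delta_{S^2},
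$$
$$
\tilde b=4M+2r_-s-\tfrac12\delta s^2,\qquad \tilde c=4Mr_+(s+2)-a^2\sin^2\vartheta\ \ge 4M^2s .
$$

*Proof.* Write $B\mapsto\widetilde B$ if $\mathcal RB=\widetilde B\mathcal R$. This relation respects sums and compositions. It leaves $\partial_\tau$ and the angular operators unchanged. Integration by parts in $y$ and differentiation in $s$ give, respectively,
$$
\partial_y\mapsto s\partial_\tau,\qquad y\partial_\tau\mapsto-\partial_s .
$$
Hence $\mathcal R\,\partial_y(yf)=s\,\mathcal R(yf_\tau)=-s\partial_s\mathcal Rf$. Since $y\partial_y=\partial_y\,y-1$, we have
$$
\partial_y\,y\mapsto-s\,\partial_s,\qquad y\,\partial_y\mapsto-\partial_s\,s .
$$
These four rules give
$$
\begin{aligned}
\partial_y\,y^2\,\partial_y=(\partial_y y)(y\partial_y)&\ \mapsto\ s\,\partial_s^2\,s=\partial_s\,s^2\,\partial_s,\\
\partial_y\,y\,\partial_y&\ \mapsto\ -s\,\partial_s\,s\,\partial_\tau=-\tfrac12\{s^2,\partial_s\}\partial_\tau,\\
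\{y^2,\partial_y\}\partial_\tau=(y\partial_\tau)(y\partial_y)+(\partial_y y)(y\partial_\tau)&\ \mapsto\ \partial_s^2\,s+s\,\partial_s^2=2\,\partial_s\,s\,\partial_s,\\
\{y,\partial_y\}\partial_\tau&\ \mapsto\ -\{s,\partial_s\}\partial_\tau,\\
\{1,\partial_y\}\partial_\tau&\ \mapsto\ 2s\,\partial_\tau^2,\\
y\,\partial_\tau^2&\ \mapsto\ -\tfrac12\{1,\partial_s\}\partial_\tau .
\end{aligned}
$$
By (4) and (5), these six operators occur in $P$ with coefficients $1,\ \delta,\ 1,\ -2r_-,\ -2Mr_+,\ -8M$. The term $2iak\,\partial_y$ becomes $2iak\,s\,\partial_\tau$, and the remaining terms are unchanged. The sum is $\widetilde P$. ∎

The term $2iak\,\partial_y$ is the one that made $q$ indefinite. Its image $2iak\,s\,\partial_\tau$ does not contribute to the energy identity, so the energy of $\widetilde P$ is positive. We apply that identity to a time primitive, a classical device (compare [KW]).

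**Lemma 3.** *If $V(\tau,s)$ is admissible and $T\ge0$, then*
$$
\|\sqrt s\,V(T)\|\le\frac2M\int_0^T\|\widetilde PV(\tau)\|\,d\tau .
$$

*Proof.* Call the last integral $L$. Put $Z(\tau)=\int_0^\tau V$ and $H=\widetilde PZ$. Both are admissible, and $H_\tau=\widetilde PV$. In particular $\|H(\tau)\|\le L$ for $\tau\le T$. Define
$$
\widetilde E(\tau)=\int_{[0,\infty)\times S^2}\Big(s(s+2)|Z_s|^2+\tilde c\,|Z_\tau|^2+|\nabla Z|^2\Big)\,ds\,d\omega .
$$
Multiply $\widetilde PZ=H$ by $\bar Z_\tau$, take real parts, and integrate. By (3) and $\tilde b(0)=4M$,
$$
\widetilde E'(\tau)+8M\int_{S^2}|Z_\tau(\tau,0)|^2\,d\omega=-2\operatorname{Re}\langle H,Z_\tau\rangle .
$$
Drop the non-negative boundary term, integrate in time, and integrate by parts on the right. For $0\le\tau\le T$ this gives
$$
\widetilde E(\tau)\le-2\operatorname{Re}\langle H(\tau),Z(\tau)\rangle+2\operatorname{Re}\int_0^\tau\langle H_\tau,Z\rangle\ \le\ 4L\sup_{[0,T]}\|Z\| .
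$$
By (2), $\|Z\|^2\le\widetilde E$. Hence $\sup_{[0,T]}\widetilde E\le16L^2$. Finally, $\widetilde E\ge4M^2\|\sqrt s\,V\|^2$. ∎

**Lemma 4.** *Let $W=\mathcal R\psi$. For all $\tau\in\mathbb R$ and $\sigma\ge0$,*
$$
\|\sqrt s\,W_\tau(\tau)\|+\|\sqrt s\,W_{\tau\tau}(\tau)\|\le C,\qquad
\big\|\sqrt s\,\big(W(\tau-\sigma)-W(\tau)\big)\big\|\le C\sqrt\sigma ,
$$
*with $C$ independent of $\tau$ and $\sigma$.*

*Proof.* By Lemma 2, $\widetilde PW=G$, where $G=\mathcal RF$. We claim that
$$
\|\partial_\tau^nG(\tau)\|\le C(1+\tau)^{-n-1/2}\qquad(\tau\ge0,\ \ n=0,1,2). \tag{7}
$$
For $\tau\le2A$ this holds because $G$ is admissible. For $\tau\ge2A$, the support of $F$ shows that $G(\tau,s)=0$ unless $s\ge(\tau-A)/A\ge\tau/(2A)$. There, the substitution $\rho=\tau-sy$ gives
$$
G(\tau,s)=\frac1s\int_0^AF\Big(\rho,\frac{\tau-\rho}{s}\Big)\,d\rho .
$$
So $|\partial_\tau^nG|\le Cs^{-n-1}$. Squaring and integrating over $s\ge\tau/(2A)$ proves (7).

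By (7), $\|G_\tau\|$ and $\|G_{\tau\tau}\|$ are integrable in time. Also, splitting the integral at $\tau=2\sigma$,
$$
\int_0^\infty\|G(\tau-\sigma)-G(\tau)\|\,d\tau\le2\int_0^{2\sigma}\|G\|\,d\tau+\sigma\int_\sigma^\infty\|G_\tau\|\,d\tau\le C\sqrt\sigma .
$$
Since $\widetilde P$ commutes with time translations, the result follows from Lemma 3 applied to $V=W_\tau$, $V=W_{\tau\tau}$ and $V=W(\cdot-\sigma)-W$. ∎

## 4. Inverting the transform

Define
$$
w(\tau,\nu)=\int_0^\infty s^{i\nu}\,W(\tau,s)\,ds,\qquad\nu\in\mathbb R .
$$

**Lemma 5.** *For all real $\tau$ and $\nu$,*
$$
\Psi(\tau,\nu)=\frac{\sinh\pi\nu}{\pi\nu}\int_0^\infty\sigma^{-i\nu}\,w_{\tau\tau}(\tau-\sigma,\nu)\,d\sigma , \tag{8}
$$
*where the prefactor equals $1$ at $\nu=0$.*

*Proof.* By admissibility, all integrands below are bounded and have bounded support. Substituting $\sigma=sy$ at fixed $y$, we find
$$
w(\tau,\nu)=\int_0^\infty\!\!\int_0^\infty s^{i\nu}\,\psi(\tau-sy,y)\,ds\,dy=\int_0^\infty\sigma^{i\nu}\,\Psi(\tau-\sigma,\nu)\,d\sigma . \tag{9}
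$$
This is an Abel equation for $\Psi$. Euler's beta integral gives
$$
\int_0^\sigma\rho^{-i\nu}(\sigma-\rho)^{i\nu}\,d\rho=\sigma\,\Gamma(1-i\nu)\Gamma(1+i\nu)=\sigma\,\frac{\pi\nu}{\sinh\pi\nu}.
$$
Differentiate (9) twice in $\tau$ and convolve with $\sigma^{-i\nu}$. We obtain
$$
\int_0^\infty\sigma^{-i\nu}w_{\tau\tau}(\tau-\sigma,\nu)\,d\sigma
=\frac{\pi\nu}{\sinh\pi\nu}\int_0^\infty\sigma\,\Psi_{\tau\tau}(\tau-\sigma,\nu)\,d\sigma .
$$
The last integral equals $\Psi(\tau,\nu)$, by integration by parts. ∎

Reducing a Radon transform to Abel-type equations by means of a symmetry is a classical idea. Cormack [C] used rotations. Here the symmetry is the scaling $(y,s)\mapsto(\lambda y,s/\lambda)$.

**Proposition 6.** $\sup_\tau E(\tau)<\infty$.

*Proof.* Fix $\tau\ge0$. For $\sigma\ge0$ put $g(\sigma)=w(\tau-\sigma)-w(\tau)$, regarded as a function on $\mathbb R_\nu\times S^2$. For admissible $V$, Plancherel's theorem in $\log s$ reads
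$$
\int_{\mathbb R}\Big|\int_0^\infty s^{i\nu}V\,ds\Big|^2d\nu=2\pi\int_0^\infty s|V|^2\,ds .
$$
So Lemma 4 gives, with $C$ independent of $\tau$ and $\sigma$,
$$
\|g(\sigma)\|\le C\sqrt\sigma,\qquad\|g'(\sigma)\|+\|g''(\sigma)\|\le C .
$$
The integral in (8) is $\int_0^\infty\sigma^{-i\nu}g''\,d\sigma$. Integrate by parts twice on $[1,\infty)$. There are no terms at infinity, because $g$ is constant for $\sigma\ge\tau$. Thus
$$
\frac{\pi\nu}{\sinh\pi\nu}\,\Psi(\tau)=\int_0^1\sigma^{-i\nu}g''\,d\sigma-g'(1)-i\nu\,g(1)+i\nu(1+i\nu)\int_1^\infty\sigma^{-2-i\nu}g\,d\sigma .
$$
Minkowski's inequality now yields
$$
\|\Psi(\tau)\|_{L^2([-N,N]\times S^2)}\le C\Big(1+\int_1^\infty\sigma^{-3/2}\,d\sigma\Big).
$$
The right side is finite and independent of $\tau$. Lemma 1 completes the proof. ∎

## 5. Proof of the theorem

It remains to pass from the slices $\{\tau=T\}$ to the slices $\{t=T\}=\{\tau=T+h(y)\}$. On $0\le t\le A$ the solution is smooth with compact support, so we may assume $T\ge A$. Then $F=0$ for $\tau\ge T$, and $\psi$ agrees with $\Phi$ to first order on $\{t=T\}$.

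The flux of (6) through $\{t=T\}$ is the physical energy density:
$$
q+h'j=\mathcal E . \tag{10}
$$
To check this, insert $\partial_r\psi=\psi_y+h'\psi_\tau+iak\psi/\Delta$ into $\mathcal E$, and use $h'=b/\Delta$ and $(r^2+a^2)^2=b^2+8Mr\Delta$.

Choose a smooth $\xi(y)\in[0,1]$ that vanishes near $y=0$ and equals $1$ for $r\ge R$. Let $I\subset(0,\infty)$ be a compact interval containing $\operatorname{supp}\xi'$ and $\operatorname{supp}\xi\cap\{r\le3M\}$. Put $h_0=\max_Ih$. By (2) and (5),
$$
|q|\le Ce\ \ \text{on }\operatorname{supp}\xi,\qquad |j|+|\psi|^2+|\psi_\tau|^2\le Ce\ \ \text{for }y\in I. \tag{11}
$$

Multiply (6) by $\xi$ and integrate over $\{T\le\tau\le T+h(y)\}$. This region lies in $\{t\le T\}$, where $\psi$ has compact support. By (10) and (11),
$$
\begin{aligned}
\int_{t=T}\xi\,\mathcal E\,dy\,d\omega
&=\int_{\tau=T}\xi\,q\,dy\,d\omega-\int_{I\times S^2}\int_T^{T+h(y)}\xi'\,j\,d\tau\,dy\,d\omega\\
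&\le C(1+h_0)\sup_\tau E .
\end{aligned} \tag{12}
$$

Finally we replace $\mathcal E$ by $\mathcal E_+$. By (2),
$$
2\mathcal E-\mathcal E_+\ge k^2\Big(1-\frac{2a^2}{\Delta}\Big)|\psi|^2,
$$
and the right side is non-negative for $r\ge3M$. Hence
$$
\xi\,\mathcal E_+\le2\xi\,\mathcal E+C\,\mathbf 1_I\,|\psi|^2 . \tag{13}
$$
For $y\in I$, the fundamental theorem of calculus gives
$$
|\psi(T+h(y),y)|^2\le2|\psi(T,y)|^2+2h_0\int_T^{T+h_0}|\psi_\tau(\tau,y)|^2\,d\tau .
$$
By (11), the integral of the right side over $I\times S^2$ is at most $C\sup_\tau E$. Together with (12) and (13), this yields
$$
\int_{\{t=T,\ r\ge R\}}\mathcal E_+\,dr\,d\omega\le C\sup_\tau E ,
$$
with $C$ independent of $T$. The right side is finite by Proposition 6. ∎

**Remark.** Non-extremality and the restriction to one $k$-mode make the interval $|\nu|\le4|ak|/(r_+-r_-)$ in Lemma 1 bounded. Because of the factor $\sinh\pi\nu$ in (8), our constant grows exponentially with $|k|$. The argument therefore proves the theorem of [FS] in full, but does not recover the uniformity in $k$ or the decay established in [DRS].
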